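\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Undetected Seifert surfaces]{Undetected Seifert surfaces of non-fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are infinitely many non-fibered hyperbolic knots for which no ideal point of a curve of irreducible $\SL_2$ characters gives a Seifert surface, confirming an expectation of Dunfield, Friedl, and Jackson. The result holds in every characteristic, and also for algebraic non-integral representations.
\end{abstract}

\maketitle

\section{Introduction}

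Culler and Shalen~\cite{CS} showed that an ideal point of a curve of $\SL_2(\mathbb C)$ characters gives an essential surface in a knot exterior. The curve of reducible characters gives a Seifert surface for every knot, while a curve that contains an irreducible character never gives a fiber. This leaves a natural question: If a knot is not fibered, must some curve of irreducible characters give a Seifert surface? Dunfield, Friedl, and Jackson~\cite{DFJ} raised it in their attempt to read genus and fibering from twisted Alexander polynomials. They observed that this often happens, but expected that it does not always.

There are a number of positive results. Ohtsuki~\cite{Ohtsuki} determined the ideal points of $2$-bridge knots, and Chu~\cite{Chu} detected Seifert surfaces of double twist knots using algebraic non-integral representations. Kitayama~\cite{Kitayama} and Wang~\cite{Wang} have applied ideal points that give Seifert surfaces to torsion and to left-orderability. In the other direction, Schanuel and Zhang~\cite{SZ} found graph manifolds, and Chesebro and Tillmann~\cite{CT} hyperbolic knots, with a strict boundary slope that is not strongly detected. The slopes in \cite{CT} are non-zero, so those examples do not bear on Seifert surfaces.

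In this paper, we answer the question using the pretzel knots
\[
K(p,q,r)=P(p,q,-r,-2),\qquad p,q,r \text{ odd},\quad r\geq 3,\quad p,q\geq r+4 .
\]
The first of these is $P(7,7,-3,-2)$. Throughout, a representation is called \emph{irreducible} if it is irreducible over the algebraic closure.

\begin{thm}
\label{thm:Seifert}
The knot $K(p,q,r)$ is hyperbolic and not fibered. Let $F$ be any field with a discrete valuation, and $\rho$ an irreducible representation of the knot group in $\SL_2(F)$. The action on the tree of $F$ does not give a Seifert surface.
\end{thm}

The main step is the following estimate, in which $\mu$ is the meridian and $\lambda$ the longitude.

\begin{thm}
\label{thm:pole}
Let $F$ be a field with a non-archimedean absolute value, and $\rho$ an irreducible representation of the group of $K(p,q,r)$ in $\SL_2(F)$. If $|\tr\rho(\mu)|>1$, then $|\tr\rho(\lambda)|>1$.
\end{thm}

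As there is no restriction on the field, the theorems cover the positive characteristic theory of Garden and Tillmann~\cite{GT}, as well as number fields.

\begin{cor}
\label{cor:main}
There are infinitely many non-fibered hyperbolic knots with the following properties.
\begin{enumerate}
\item In no characteristic does an ideal point of a curve containing an irreducible character give a Seifert surface, or strongly detect the strict boundary slope $0$.
\item No irreducible algebraic non-integral representation gives a Seifert surface.
\end{enumerate}
\end{cor}

For comparison, Garden, Martin, and Tillmann~\cite{GMT} found essential tori that are undetected in every characteristic. Rank two is important here, since Friedl, Kitayama, and Nagel~\cite{FKN} proved that every connected essential surface is detected by $\SL_n(\mathbb C)$ for some $n$.

Our choice of knots follows an idea of \cite{CT}. The essential surfaces of a pretzel knot depend on the cyclic order of its twist regions~\cite{HO}, while most of its representations do not. Indeed, the mutant $P(p,-r,q,-2)$ is fibered. The proof does not use mutation. As in Ohtsuki's work~\cite{Ohtsuki} and Kabaya's method~\cite{Kabaya}, we convert the equations for a representation into linear conditions on valuations. These leave one degeneration with slope $0$, which we rule out by examining the next order terms. Equations for the character varieties of pretzel knots, also in terms of Chebyshev polynomials, appear in work of Chen~\cite{Chen}. We derive the ones we need from scratch.

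Our knots contain closed essential surfaces. Chesebro and Tillmann's question about undetected slopes of small knots is not settled here, and neither is the following variant.

\begin{problem}
Is there a small non-fibered knot for which no curve of irreducible characters gives a Seifert surface?
\end{problem}

Section~\ref{sec:CS} recalls the construction of surfaces from representations. We prove Theorem~\ref{thm:pole} in Section~\ref{sec:pole}, and deduce Theorem~\ref{thm:Seifert} and the corollary in Section~\ref{sec:Seifert}.

\section{Culler and Shalen's method}
\label{sec:CS}

In this section, we fix terminology, following \cite{CS, GT, Serre}.

Let $M$ be the exterior of a knot and $\pi=\pi_1(M)$. If $F$ is a field with a discrete valuation, then $\SL_2(F)$ acts without inversions on a tree, and an element $g$ fixes a vertex if and only if $|\tr g|\leq 1$. A representation $\rho\colon\pi\to\SL_2(F)$ makes $\pi$ act on this tree. Suppose that $\pi$ fixes no vertex. Pulling back the midpoints of the edges by a suitable equivariant map from the universal cover of $M$, we obtain a non-empty essential surface $S\subset M$. We say that the action \emph{gives} $S$. It \emph{gives a Seifert surface} if it gives a surface whose components are all Seifert surfaces, possibly parallel. The only property of $S$ that we use is this one:
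\begin{equation}
\label{eq:dual}
\text{the fundamental group of each component of $M\setminus S$ fixes a vertex.}
\end{equation}

There are two standard sources of such actions. An ideal point of a curve $C$ of characters over an algebraically closed field determines a discrete valuation on a finite extension $F$ of the function field of $C$, and there is a tautological representation in $\SL_2(F)$. It is irreducible if $C$ contains an irreducible character. The ideal point \emph{strongly detects} the slope $0$ when $\tr\rho(\mu)$ has a pole there and $\tr\rho(\lambda)$ does not. The second source is a representation over a number field for which some trace is not an algebraic integer. Such a representation is called \emph{algebraic non-integral}, and one uses a prime at which that trace is not integral.

\section{Proof of Theorem~\ref{thm:pole}}
\label{sec:pole}

In this section, we prove Theorem~\ref{thm:pole}. We first compute in a single twist region, then assemble the four regions, and finally compare valuations.

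Extending the absolute value, we may assume that $F$ is algebraically closed. We identify elements of $\pi$ with their images under $\rho$. Let $m$ be the eigenvalue of $\mu$ with $|m|>1$, and put
\[
t=m+m^{-1},\qquad U=m^2,\qquad T=U+U^{-1},\qquad \deg x=\frac{\log|x|}{\log|U|}.
\]
Thus $\deg U=\deg T=1$ and $\deg 0=-\infty$.

The standard diagram of the knot has four vertical twist regions, or \emph{columns}, with
\[
(k_1,k_2,k_3,k_4)=(p,q,-r,-2)
\]
half twists. Cyclically consecutive columns are joined by a top arc and a bottom arc, which together form a \emph{gap}. Orient the knot so that both strands run down in columns 1 and 3, and up in columns 2 and 4.

\subsection{A single column}

Fix a column with $k$ half twists. Let $a$ and $b$ be the Wirtinger generators at its top left and top right, taken with respect to the downward direction in every column. A positive half twist replaces $(a,b)$ by $(aba^{-1},a)$. (The opposite convention gives the mirror image, which does not affect the theorems.) Put $w=ab$, and define $a_j$ for $j\in\mathbb Z$ by
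\[
a_0=a,\qquad a_{-1}=b,\qquad a_{j+1}=wa_{j-1}w^{-1}.
\]
Then $a_ja_{j-1}=w$ for all $j$, and the pair at the bottom of the column is $(a_k,a_{k-1})$. The generators $a_0$ and $a_k$ of the next column are the inverses of $a_{-1}$ and $a_{k-1}$ in this one. It follows that
\[
h=a_k^{-1}a_0=a_{k-1}a_{-1}^{-1}
\]
is the same element for all four columns. Let $\tau=\tr h$.

Choose $y$ with $y^2=2-\tr w$, and let $e=T-2+y^2$. Define $[0]=0$, $[1]=1$, and $[j+1]=y[j]-[j-1]$. We have $[-j]=-[j]$ and $[j+1][j-1]=[j]^2-1$. Finally, set
\[
A(\zeta)=\zeta[k+1]+[k-1],\qquad B(\zeta)=\zeta[k-1]+[k+1].
\]
Changing the sign of $k$ interchanges $A$ and $-B$. Note that $[k]^2$, $A^2$, $B^2$, and $AB$ are polynomials in $y^2$. We add a subscript $i$ to any of these quantities to indicate the $i$th column.

When $y\neq0$, the matrix $D=(1-w)/y$ has determinant $1$ and trace $y$. The Cayley--Hamilton theorem gives $D^2=-w$ and $Db=aD$, and $\tr(aD)=ty$. Hence
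\begin{equation}
\label{eq:D}
\begin{gathered}
a_j=D^jaD^{-j},\qquad D^j=[j]D-[j-1],\\
\tr D^j=[j+1]-[j-1],\qquad \tr(aD^j)=t[j+1].
\end{gathered}
\end{equation}

\begin{lem}
\label{lem:column}
We have $\tau=2+e[k]^2$. If $z$ is an eigenvalue of $h$, then
\begin{equation}
\label{eq:AB}
A(U)B(U)=U(\tau-T),\qquad A(z)B(z)=z(\tau-T)[k]^2 .
\end{equation}
If $y\neq 0$, then $(h-c)a=b^{-1}(h-c)$, where $c=1+e[k][k+1]/y$.
\end{lem}

\begin{proof}
The formula for $\tau$ is a polynomial identity in $a$ and $b$, so we may assume $y\neq0$. Let $C=a^{-1}Da-D$. By \eqref{eq:D},
\begin{equation}
\label{eq:h}
h=1-[k]D^kC,
\end{equation}
and $\tr(D^jC)=[j]\tr(DC)$, since $C$ is traceless. For $k=1$ we have $h=ab^{-1}$, whose trace is $t^2-\tr w=2+e$. Therefore $\tr(DC)=-e$, and for every $k$,
\[
\tau=2+e[k]^2,\qquad \tr(hD)=y+e[k][k+1].
\]
Expanding the product gives
\[
A(\zeta)B(\zeta)=\zeta\bigl((\zeta+\zeta^{-1}-2+y^2)[k]^2-(\zeta+\zeta^{-1}-2)\bigr),
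\]
and \eqref{eq:AB} follows.

For the last claim, consider the linear map $\Psi(W)=Wa-b^{-1}W$ on $2\times2$ matrices. It has rank two, as $a$ and $b^{-1}$ have the same two distinct eigenvalues. We have $\tr\Psi(W)=\tr(W(a-b^{-1}))$, and $a\neq b^{-1}$ because $y\neq0$. So the traceless matrices in the image of $\Psi$ form a line, spanned by $\Psi(1)$. Now $a-b^{-1}=b-a^{-1}$ and $\tr(hb)=\tr(ha^{-1})=t$, so $\Psi(h)$ is traceless. Thus $\Psi(h)=c\Psi(1)$ for some scalar $c$. Multiplying on the right by $b$ and taking traces, we find $\tr(hw)-\tau=-cy^2$. That is, $c=\tr(hD)/y$.
\end{proof}

\subsection{Assembling the columns}

We need one relation saying that the columns close up, and a formula for the longitude.

\begin{lem}
\label{lem:close}
Suppose $\tau\notin\{2,T\}$. Then $y_i\neq0$ and $[k_i]\neq0$ for each $i$, the matrix $h$ is not scalar, and $\prod_i(h-c_i)$ is scalar. If $z$ is an eigenvalue of $h$ with $|z|>1$, then
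\begin{equation}
\label{eq:close}
\prod_{i=1}^4 \frac{A_i(z)}{B_i(z)}=1 .
\end{equation}
\end{lem}

\begin{proof}
If $[k]=0$, then $\tau=2$. If $y=0$, then $[k]^2$ is $0$ or $1$, and $\tau$ is $2$ or $T$. So neither occurs. Let $a$ be the top left generator of the first column. By Lemma~\ref{lem:column}, the product $\prod_i(h-c_i)$ commutes with $a$. The matrix $h$ does not. Otherwise $a_k=ah^{-1}$ would commute with $a$, so that $a_k=a^{\pm1}$, and $h$ would be $1$ or $a^2$. The product is a linear combination of $1$ and $h$, so it must be scalar.

Its two eigenvalues are therefore equal. Substituting $e[k]^2=(z-1)^2/z$ in the definition of $c$, we get
\[
z-c=\frac{(z-1)B(z)}{zy[k]},\qquad z^{-1}-c=-\frac{(z-1)A(z)}{zy[k]} .
\]
These are non-zero by \eqref{eq:AB}, and \eqref{eq:close} follows.
\end{proof}

For the longitude, we use Wirtinger generators taken with respect to the orientation of the knot. When the knot passes under an arc with generator $g$, its generator changes from $x$ to $g^\epsilon xg^{-\epsilon}$, where $\epsilon=\pm1$. We transport an $m$-eigenvector of $x$ through the crossing by applying $m^{-\epsilon}g^\epsilon$. One circuit of the knot multiplies the vector by an eigenvalue $L$ of $\lambda$. The factors $m^{-\epsilon}$ account for the framing.

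Choose an $m$-eigenvector $\xi_X$ for the generator $X$ of each of the eight arcs in the gaps. Transport along one strand of a column takes the chosen vector at its entrance to a multiple of the chosen vector at its exit. Let $\Lambda$ be the product of the two multiples for that column, so that
\[
L=\Lambda_1\Lambda_2\Lambda_3\Lambda_4 .
\]

In each of the two gaps beside a given column, one arc enters the column and one leaves it. If their generators are $X$ and $Y$, respectively, define $\varphi$ and $\psi$ by
\[
(Y-m^{-1})\xi_X=\varphi\,\xi_Y,\qquad (X-m^{-1})\xi_Y=\psi\,\xi_X .
\]
For the column on the other side of that gap, the roles of $\varphi$ and $\psi$ are exchanged. Since $\tr(XY)=t^2-\tau$, we have
\begin{equation}
\label{eq:gap}
\varphi\psi=\tr\bigl((X-m^{-1})(Y-m^{-1})\bigr)=T-\tau .
\end{equation}
Let $P$ be the product of the two values of $\varphi$ for the column, and $Q$ the product of the two values of $\psi$.

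\begin{lem}
\label{lem:long}
For each column,
\[
\Lambda\, B(U)^2=(-U)^{-k}\,UP\qquad\text{and}\qquad \Lambda\, UQ=(-U)^{-k}A(U)^2 .
\]
\end{lem}

\begin{proof}
These are identities between regular functions on the irreducible variety of pairs $(a,b)$ of trace $t$ with chosen eigenvectors, so we may assume $y\neq0$. They are not affected by rescaling the eigenvectors. We may therefore use the vectors $\xi_j=D^j\xi$ for $j=0,-1,k,k-1$, where $a\xi=m\xi$ in a downward column and $a\xi=m^{-1}\xi$ in an upward one.

In a downward column, $a_j\xi_{j-1}=wa_{j-1}^{-1}\xi_{j-1}=-m^{-1}\xi_{j+1}$. So a positive half twist transports $\xi_{j-1}$ to $-U^{-1}\xi_{j+1}$, and a negative one does the inverse. In an upward column, $a_j^{-1}\xi_{j+1}=-m^{-1}\xi_{j-1}$, and we get the same factors. In both cases $\Lambda=(-U)^{-k}$.

If $N$ is a matrix of rank one with image $F\xi$, then $NW\xi=\tr(NW)\xi$ for every $W$. We apply this with $N=a-m^{-1}$ in a downward column. By \eqref{eq:D}, in both gaps,
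\[
\varphi=\tr(ND^{-k})=-B(U)/m,\qquad \psi=\tr(ND^{k})=A(U)/m .
\]
In an upward column, $N=a^{-1}-m^{-1}=m-a$, and the values are again
\[
\varphi=\tr(ND^{k})=-B(U)/m,\qquad \psi=\tr(ND^{-k})=A(U)/m .
\]
Both identities follow.
\end{proof}

\subsection{Valuations}

Let $Z=\max(0,\deg\tau)$ and, for each column, let $n=\max(0,\deg y^2)$. If $n=0$, then $\deg[j]\leq0$ for all $j$. If $n>0$, then $\deg[j]=(|j|-1)n/2$ for $j\neq0$. Also, $\deg e=\max(1,n)$ unless $n=1$, in which case $\deg e\leq1$. The equation $\tau-2=e[k]^2$ then gives the relations in Table~\ref{tab:types}, where we also define a number $d$ for each column. The three types parallel the edgepaths that Hatcher and Oertel~\cite{HO} assign to a twist region. Observe that
\begin{equation}
\label{eq:d}
d=|k|-1+\deg e\qquad\text{whenever } Z>0 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Type & $n$ & Relation with $Z$ & $d$ \\ \hline
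low & $n=0$ & $Z\leq1$ & $|k|$ \\
low & $0<n<1$ & $Z=1+(|k|-1)n$ & $|k|$ \\
critical & $n=1$ & $Z\leq|k|$ & $Z$ \\
high & $n>1$ & $Z=|k|n$ & $|k|-1+n$
\end{tabular}
\medskip
\caption{The three types of column.}
\label{tab:types}
\end{table}

\begin{prop}
\label{prop:degree}
We have $\deg L=d_3+d_4-d_1-d_2$. If $Z>1$, then also $n_1+n_2=n_3+n_4$.
\end{prop}

\begin{prop}
\label{prop:critical}
The four columns are not all critical.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pole}]
Suppose $|\tr\lambda|\leq1$. Then $\deg L=0$, so $d_1+d_2=d_3+d_4$. We show that every column is critical, contrary to Proposition~\ref{prop:critical}.

First assume $Z\leq1$. No column is high, so each $d_i$ is $|k_i|$ or $Z$, and $d_3+d_4\leq r+2$. As $p,q\geq r+4$, the first two columns are critical. Then $d_3+d_4=2Z$. Since $r$ and $2$ exceed $Z$, the last two columns are critical as well.

Now assume $Z>1$. Every $n_i$ is positive, and the numbers $v_i=d_i-n_i$ satisfy $v_1+v_2=v_3+v_4$. By Table~\ref{tab:types}, we have $0<v_i<|k_i|$. Moreover, $v_i=Z-1$ for a critical column, and $v_i\geq|k_i|-1$ for any other. Since $v_3+v_4<r+2$, the first two columns are again critical. Therefore
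\[
n_3+n_4=2,\qquad v_3+v_4=2Z-2 .
\]
If $Z\leq2$, no column is high, and so $n_3=n_4=1$, as required. If $Z>2$, the fourth column is high, with $n_4=Z/2$ and $v_4=1$. Then $Z=4-2n_3$ and the third column is low. The equations $Z=1+(r-1)n_3$ and $r-n_3=2Z-3$ become
\[
(r+1)n_3=3,\qquad 3n_3=5-r .
\]
These give $(r-2)^2=0$, which is false.
\end{proof}

We now prove the two propositions. We will use the following remark several times. Let $|\zeta|>1$. If $|[k+1]|\geq|[k-1]|$, then $|A(\zeta)|=|\zeta|\,|[k+1]|$, and if $|[k-1]|\geq|[k+1]|$, then $|B(\zeta)|=|\zeta|\,|[k-1]|$. When $n>0$, the first case occurs for $k>0$ and the second for $k<0$.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We must show that $\deg L=-\sum_i\sgn(k_i)d_i$.

Suppose first that $\tau\neq T$. By \eqref{eq:gap}, we have $P_1P_2P_3P_4=(T-\tau)^4$. Lemma~\ref{lem:long} and \eqref{eq:AB} then give
\begin{equation}
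\label{eq:L}
L=\pm\prod_{i=1}^4U^{-k_i}\frac{A_i(U)}{B_i(U)} .
\end{equation}

\emph{Case 1: $Z=0$.} Here $\deg(A(U)B(U))=2$, and each column has $n=0$ or $n=1$. If $n=0$, then $A(U)$ and $B(U)$ have degree at most $1$, hence exactly $1$, and the column contributes $-k$ to $\deg L$. If $n=1$ and $k>0$, then $\deg A(U)=1+k/2$, so that $\deg(A(U)/B(U))=k$, and the column contributes $0$. The same holds for $k<0$, by symmetry. This proves the formula.

\emph{Case 2: $Z>0$ and $\tau\neq T$.} Let $z$ be the eigenvalue of $h$ with $\deg z=Z$. We divide \eqref{eq:L} by \eqref{eq:close}. By \eqref{eq:AB},
\[
\frac{A(U)/B(U)}{A(z)/B(z)}=\frac{A(U)^2}{A(z)^2}\cdot\frac{z[k]^2}{U}.
\]
If $|[k+1]|\geq|[k-1]|$, this has degree $1-Z+\deg[k]^2=1-\deg e$. Otherwise, by symmetry, it has degree $\deg e-1$. Since $\deg e=1$ when $n=0$, the degree is $\sgn(k)(1-\deg e)$ in all cases. The formula now follows from \eqref{eq:d}.

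If $Z>1$, then $\deg(\tau-T)=Z$ and $n>0$. For $k>0$,
\begin{equation}
\label{eq:f}
\frac{A(z)}{B(z)}=\frac{A(z)^2}{z(\tau-T)[k]^2}
\end{equation}
has degree $n$. For $k<0$ the degree of $A(z)/B(z)$ is $-n$. So \eqref{eq:close} gives $n_1+n_2=n_3+n_4$.

\emph{Case 3: $\tau=T$.} Conjugate so that $h$ is diagonal, with entries $U$ and $U^{-1}$. In each column, $a_0$ and $a_k=a_0h^{-1}$ both have trace $t$, and hence
\[
a_0=\begin{pmatrix}m&\beta\\ \gamma&m^{-1}\end{pmatrix},\qquad
a_k=\begin{pmatrix}m^{-1}&U\beta\\ U^{-1}\gamma&m\end{pmatrix},\qquad \beta\gamma=0 .
\]
All generators in the gaps are thus triangular. Normalize the $m$-eigenvector of each to have coordinate $1$ in the position where $m$ appears on its diagonal.

Let $(\beta,\gamma)$ be as above for a given column, and let $(\beta',\gamma')$ be the corresponding pair for the next one. In a downward column, direct calculation gives $(\varphi,\psi)=(t\gamma/m,\,tm\beta)$ in the left gap, and $(\varphi,\psi)=(-tm\beta',\,-t\gamma'/m)$ in the right gap. In an upward column, the values are $(-t\gamma/m,\,-tm\beta)$ and $(tm\beta',\,t\gamma'/m)$. In both cases,
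\[
P+Q=-t^2(\gamma\beta'+\beta\gamma')=-t^2y^2 .
\]
We also have $A(U)B(U)=0$ and $A(U)+B(U)=mty[k]$, while $e[k]^2=T-2\neq0$.

If $y\neq0$, exactly one of $A(U)$ and $B(U)$ vanishes. When $B(U)=0$, Lemma~\ref{lem:long} gives $P=0$, and then $\Lambda=\pm U^{-k}[k]^2$. When $A(U)=0$, it gives $Q=0$, and then $\Lambda=\pm U^{-k}[k]^{-2}$. Here $\deg[k]^2=1-\deg e$, which is zero if $n=0$. If $n>0$, the first possibility occurs for $k>0$ and the second for $k<0$. Therefore
\begin{equation}
\label{eq:Lambda}
\deg\Lambda=-k+\sgn(k)(1-\deg e).
\end{equation}

If $y=0$, then $\gamma\beta'=\beta\gamma'=0$, since the sum and product of these two numbers vanish. So the generators in the column are all upper triangular or all lower triangular. At each crossing, the generator of the over strand has $m^{-1}$ in the diagonal position where that of the under strand has $m$. Transport multiplies the normalizing coordinate by $U^{-\sgn(k)}$, and $\Lambda=U^{-k}$. As $\deg e=1$, equation \eqref{eq:Lambda} holds in this case too. Summing over the columns and using \eqref{eq:d} completes the proof.
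\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Suppose that all four columns are critical. The fourth shows that $Z\leq2$. Each $y_i$ and $[k_i]$ is non-zero, and
\begin{equation}
\label{eq:e}
\deg e_i=\deg(\tau-2)-(|k_i|-1).
\end{equation}

\emph{Case 1: $\tau=T$.} As $k_1$ and $k_2$ are positive, $A_1(U)$ and $A_2(U)$ are non-zero. By Lemma~\ref{lem:long}, so are $Q_1$ and $Q_2$. Then both $\varphi$ and $\psi$ are non-zero in the gap between the first two columns, contradicting \eqref{eq:gap}. This is the one point where the cyclic order of the columns matters.

\emph{Case 2: $\tau=2$.} Here every $e_i$ is $0$. Since $\tr(aba^{-1}b^{-1})-2=y^2e$, the generators of each column have a common eigenvector, which is also an eigenvector of $h$. If $h\neq1$, then $h$ has only one eigenline, and $\rho$ is reducible. If $h=1$, then \eqref{eq:h} shows that $a$ commutes with $D$. So $a=b$ in each column, and $\rho$ is abelian. Either way, we have a contradiction.

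\emph{Case 3: $Z>0$ and $\tau\neq T$.} Take $z$ with $\deg z=Z$. Let $f_i=A_i(z)/B_i(z)$ for $i=1,2$ and $f_i=B_i(z)/A_i(z)$ for $i=3,4$. By \eqref{eq:close}, $f_1f_2=f_3f_4$. By \eqref{eq:f}, each $f_i$ has degree $Z+1-\deg(\tau-T)$, which is positive. From \eqref{eq:AB} and $A(z)+B(z)=(z+1)y[k]$, we obtain
\[
f_i+f_i^{-1}+2=\frac{(\tau+2)\,y_i^2}{\tau-T},
\]
and so
\[
(f_i-f_j)\Bigl(1-\frac1{f_if_j}\Bigr)=\frac{(\tau+2)(e_i-e_j)}{\tau-T}.
\]
It follows that $\deg(f_i/f_j-1)=\deg(e_i-e_j)-1$. By \eqref{eq:e}, $\deg e_4=Z-1$, while $\deg e_i\leq Z-2$ for $i\leq3$. Thus $f_1/f_3-1$ and $f_2/f_3-1$ have degree at most $Z-3<0$, and $f_4/f_3-1$ has degree exactly $Z-2$. This contradicts $f_4/f_3=(f_1/f_3)(f_2/f_3)$.

\emph{Case 4: $Z=0$ and $\tau\neq2$.} Let $\kappa=\tau-2$ and $J=h-1$, so that $J^2=\kappa h=\kappa+\kappa J$. For each column put
\[
\varepsilon=\frac{[\,|k|-1\,]}{y\,[\,|k|\,]} .
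\]
Then $c=1+\kappa(1-\varepsilon)$ if $k>0$, and $c=1+\kappa\varepsilon$ if $k<0$. Writing $\adj$ for the adjugate, we have
\[
h-c=
\begin{cases}
Jh^{-1}(1+\varepsilon J)&\text{if }k>0,\\
J\adj(1+\varepsilon J)&\text{if }k<0 .
\end{cases}
\]
By Lemma~\ref{lem:close}, the matrix $(1+\varepsilon_1J)(1+\varepsilon_2J)\adj\bigl((1+\varepsilon_3J)(1+\varepsilon_4J)\bigr)$ is scalar, and $J$ is not. Let $s$ and $u$ be the sum and product of $\varepsilon_1,\varepsilon_2$, and let $s'$ and $u'$ be those of $\varepsilon_3,\varepsilon_4$. The vanishing of the coefficient of $J$ says that
\begin{equation}
\label{eq:last}
s-s'+\kappa(u-u')+\kappa(su'-s'u)=0 .
\end{equation}

Write $O(j)$ for an element of degree at most $j$, and let $E=2-T$, which has degree $1$. By \eqref{eq:e}, $y_i^2=E+O(-1)$. The ratios $\varepsilon(j)=[j-1]/(y[j])$ satisfy $\varepsilon(2)=y^{-2}$ and $\varepsilon(j)=y^{-2}(1-\varepsilon(j-1))^{-1}$. Consequently,
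\[
\varepsilon_i=E^{-1}+E^{-2}+O(-3)\quad(i=1,2,3),\qquad \varepsilon_4=E^{-1}+O(-3).
\]
Since $\deg\kappa\leq0$, the left side of \eqref{eq:last} is $E^{-2}+O(-3)$, which is not zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:Seifert}}
\label{sec:Seifert}

In this section, we prove Theorem~\ref{thm:Seifert} and Corollary~\ref{cor:main}. Theorem~\ref{thm:pole} deals with actions in which the meridian fixes no vertex. For the remaining actions we use a topological argument.

We need two published results. The first is a case of Gabai's classification of fibered pretzel links \cite[Theorem 6.7]{Gabai}. Consider a pretzel knot with four columns, two positive and two negative, each with at least two half twists and with parallel strands. If the signs alternate, the knot is fibered exactly when the least $|k_i|$ is attained only once. If they do not alternate, fibering reduces to that of the auxiliary link $P(2,2,-2,-2)$, oriented as the boundary of its pretzel surface, and this link is not fibered. So $K(p,q,r)$ is not fibered.

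The second is due to Oertel~\cite{Oertel}. A Montesinos knot is hyperbolic or a torus knot, and every closed essential surface in its exterior is obtained from four-punctured spheres by tubing along the knot. In particular, such a surface contains a curve homotopic to a meridian. Torus knots are fibered, so $K(p,q,r)$ is hyperbolic.

\begin{lem}
\label{lem:free}
Let $S$ be a non-empty union of disjoint incompressible Seifert surfaces in the exterior $M$ of a Montesinos knot. Each component of $M$ cut along $S$ is a handlebody.
\end{lem}

\begin{proof}
Each component is irreducible. If one is not a handlebody, then compressing its boundary as far as possible produces a closed incompressible surface in it. As $S$ is incompressible, this surface is incompressible in $M$. Whether it is essential or boundary parallel, it contains a curve homotopic to a meridian. Such a curve cannot be disjoint from a Seifert surface.
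\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Seifert}]
Suppose that the action has no fixed vertex, and that some non-empty union $S$ of disjoint incompressible Seifert surfaces satisfies \eqref{eq:dual}. Choose $S$ with the least number $N$ of components. The longitude is carried by $M\setminus S$, so it fixes a vertex. By Theorem~\ref{thm:pole}, $\mu$ also fixes a vertex, say $o$.

In the universal cover of $M$, consider the boundary plane stabilized by $\langle\mu,\lambda\rangle$. The preimage of $S$ meets it in parallel lines $\ell_j$, $j\in\mathbb Z$, which we number in order, so that $\mu\ell_j=\ell_{j+N}$. Let $\Sigma_j$ be the stabilizer of the lifted surface containing $\ell_j$. Let $H_j$ be the stabilizer of the complementary region containing the strip between $\ell_j$ and $\ell_{j+1}$. The corresponding piece of $M$ is a handlebody by Lemma~\ref{lem:free}, and its boundary consists of two Seifert surfaces and an annulus. The boundary of a handlebody carries its fundamental group, so $H_j=\langle\Sigma_j,\Sigma_{j+1}\rangle$.

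Let $C_j$ be the subtree fixed by $\Sigma_j$. By \eqref{eq:dual}, $C_j\cap C_{j+1}\neq\emptyset$ for all $j$. The distance from $o$ to $C_j$ is periodic in $j$. Choose $j$ for which it is greatest, and let $x$ be the vertex of $C_j$ closest to $o$. The geodesic from $o$ to a point of $C_j\cap C_{j+1}$ passes through $x$, and it enters $C_{j+1}$ no later than it enters $C_j$. Hence $x\in C_{j+1}$, and likewise $x\in C_{j-1}$. So $H_{j-1}$ and $H_j$ both fix $x$.

If $N\geq2$, delete the component of $S$ that corresponds to $\ell_j$. This merges two complementary pieces into one, with group $\langle H_{j-1},H_j\rangle$. The smaller surface still satisfies \eqref{eq:dual}, contrary to the choice of $N$.

If $N=1$, then $C_{j+1}=\mu C_j$. Its closest vertex to $o$ is $\mu x$, which is at the same distance from $o$ as $x\in C_{j+1}$. Thus $\mu x=x$. Since $H_j$ and $\mu$ generate $\pi$, the whole group fixes $x$, a contradiction.
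\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The determinant of $K(p,q,r)$ is $|pq(r+2)-2r(p+q)|$. It is unbounded, so the family contains infinitely many knots. They are not fibered, so $0$ is a strict boundary slope of each. Both claims follow by applying Theorems~\ref{thm:Seifert} and~\ref{thm:pole} to the two kinds of representation described in Section~\ref{sec:CS}.
\end{proof}

\end{document}
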